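\documentclass{llncs}
\usepackage{amsmath,amssymb}
\newcommand{\ord}{\mathit{ord}}
\newcommand{\unord}{\mathit{unord}}

\begin{document}

\title{The Limits of Rank-Pairing Heaps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
The rank-pairing heap of Haeupler, Sen, and Tarjan has the amortized efficiency of the Fibonacci heap. For its simpler version, type 1, this was proved only when trees are combined in special orders. We give an analysis that applies to every order. It yields the same efficiency for a much larger class of orders, including the usual consolidation of Fibonacci heaps and random pairing. We then settle, with tight bounds, two questions posed by the inventors of the structure. First, some restriction on the order is necessary: without one, if minimum deletion is to take $O(\log n)$ amortized time, key decrease takes $\Theta(\log n)$. Second, their conjecture that a constant number of rank changes per key decrease suffices is false. With any constant limit, $m$ operations take $\Theta(m^{3/2})$ time in the worst case. For type-2 heaps we determine the worst-case time for every limit, constant or not.
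\end{abstract}

\section{Introduction}

A \emph{heap} holds items with real keys. One can make an empty heap, insert an item, find or delete the item of minimum key, meld two disjoint heaps, and decrease the key of an item whose location is given. An arbitrary deletion is a key decrease followed by a minimum deletion. We take keys to be distinct and access them only by comparisons. We consider sequences of $m$ operations that start with no heaps; \emph{amortized times} are charges to the operations whose sum bounds the running time of every such sequence. We write $n$ for the heap size, taken to be at least 2 in bounds, and $\lg$ for the binary logarithm.

Fibonacci heaps~\cite{FT} take $O(\log n)$ amortized time per minimum deletion and $O(1)$ per other operation. We call these the \emph{Fibonacci bounds}. They are optimal, and they can be met in the worst case~\cite{BLT}. Much work has asked how little machinery they require. Pairing heaps~\cite{FSST} store no balance information and do not meet them~\cite{Fredman}, although several self-adjusting heaps come close~\cite{ST,TX}. Violation heaps~\cite{Elmasry} and the heaps of Kaplan, Tarjan, and Zwick~\cite{KTZ} meet them by propagating rank changes. Quake heaps~\cite{Chan} and hollow heaps~\cite{HKTZ} rely instead on rebuilding and on nodes without items.

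Our subject is the \emph{rank-pairing heap}, or \emph{rp-heap}, of Haeupler, Sen, and Tarjan~\cite{HST09,HST11}. A minimum deletion in an rp-heap combines trees of equal rank by \emph{matches}. A key decrease does one cut and then a cascade of rank decrease steps. There are two rank rules. Type-2 heaps have the Fibonacci bounds however the matches are chosen. For type-1 heaps, which have a simpler rule and smaller ranks, these bounds were proved under either of two restrictions: preference goes to matches between ``red'' roots, or to matches between roots exposed by the current deletion.

Two questions were left open in~\cite{HST09}, and to our knowledge neither has been answered since. The first is whether type-1 heaps need any restriction. The second is whether the cascade can be stopped after a fixed number $d$ of steps, at the price of $O(\log m)$ rather than $O(\log n)$ time per deletion. The authors conjectured that it can for some $d\ge1$, and they gave a lower bound of $\Omega(m^{1/3})$ per deletion for $d=0$. The closest later work concerns Fibonacci heaps. Kaplan, Tarjan, and Zwick~\cite{KTZ} and Li and Peebles~\cite{LP} showed that these become inefficient without cascading; the former give sequences that take $\Omega(m^{4/3})$ time. Li and Peebles also showed that cascading by coin flips costs $\Theta(\log^2m/\log\log m)$ per deletion.

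We review rp-heaps in Section~\ref{sec:defs}. In Section~\ref{sec:upper} we strengthen the theorem on type-1 heaps. We show that, however the matches are chosen, the Fibonacci bounds pay for all matches except those between a newly exposed root and a root that is not newly exposed. It therefore suffices that a constant fraction of the matches be of the other kinds. We also obtain the Fibonacci bounds for the standard consolidation loop and for random pairing.

In Section~\ref{sec:arbitrary} we answer the first question. With unrestricted matches and $O(\lambda\log n)$ amortized time per deletion, the best possible amortized time per key decrease is $\Theta(1+\log n/\log\lambda)$, for every $\lambda\ge2$. In Section~\ref{sec:short} we answer the second by refuting the conjecture. For either type and every fixed $d$, the worst-case time of $m$ operations is $\Theta(m^{3/2})$. For type 2 and arbitrary $d$ it is $\Theta(m\log m+m\sqrt{m/(d+1)})$. Section~\ref{sec:remarks} lists what remains open.

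\section{Half Trees and Ranks}\label{sec:defs}

The data structure described here is that of~\cite{HST09}. A \emph{half tree} is a binary tree whose nodes are items. Each node $x$ has an \emph{ordered child} $\ord(x)$ and an \emph{unordered child} $\unord(x)$, either of which may be missing; the root has no unordered child. The key of $x$ is less than every key in the subtree rooted at $\ord(x)$, its \emph{ordered subtree}. The \emph{spine} of $x$ is the path that starts at $\ord(x)$ and continues through unordered children. We call any non-root a \emph{child}.

Each child $u$ stores a rank $r(u)$, and a missing node has rank $-1$. We write
\[
a(u)=r(\ord(u)),\qquad b(u)=r(\unord(u)),\qquad \ell(u)=a(u)+1.
\]
The rank of a root $x$, and of its half tree, is $\ell(x)$. In a heap of type $t\in\{1,2\}$, the \emph{nominal rank} of a child $u$ is
\[
f(u)=\begin{cases}
\max\{a(u),b(u)\}+1&\text{if }|a(u)-b(u)|<t,\\
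\max\{a(u),b(u)\}&\text{otherwise.}
\end{cases}
\]
Lowering $a(u)$ or $b(u)$ by $\delta$ lowers $f(u)$ by an amount between $0$ and $\delta$. The \emph{rank rule} requires $r(u)=f(u)$ for every child. A half tree of rank $k$ that obeys the rule has at least $2^k$ nodes in type 1 and at least $\phi^k$ in type 2, where $\phi$ is the golden ratio~\cite[Section 3]{HST09}.

A heap is a list of half trees with a pointer to the root of minimum key. Insertion adds a one-node tree, and melding catenates lists. A \emph{match} takes two roots of the same rank $k$, and the one of smaller key wins. The loser receives rank $k$ and, keeping its ordered subtree, becomes the first node on the winner's spine. The winner then has rank $k+1$.

A key decrease of a child $x$ \emph{cuts} it: $x$ and its ordered subtree become a new half tree, and $\unord(x)$ takes the place of $x$. \emph{Steps} are then applied to the old parent of $x$ and its successive ancestors. A step at $u$ sets $r(u)=f(u)$. The process ends on reaching the root or after a step that changes nothing.

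A minimum deletion removes the root of minimum key and \emph{releases} the nodes on its spine: each becomes a root and keeps its ordered subtree. The deletion then does matches, subject only to the condition that at most one root of each rank takes part in none. We call the choice of matches a \emph{schedule}. A schedule is \emph{one-pass} if no root plays twice in a deletion, and \emph{multipass} if each deletion continues until all roots have distinct ranks. The usual implementation is the \emph{bucket method}. It takes the roots in some order and places each in a bucket for its rank, or matches it with the occupant if there is one. In the one-pass version the winner is set aside. In the multipass version, used in Fibonacci heaps, the winner goes at once to the next bucket.

A deletion that has $h$ roots after the release takes $\Theta(1+h)$ time. Thus the total time is at most a constant times the number of operations, steps, and matches, plus the number of roots left unmatched, summed over all deletions. Let $K$, $M$, and $R$ be the numbers of key decreases, matches, and releases. As in~\cite{ST}, we classify matches by the fate of the loser. It is later cut, or it is later released, or it stays a child forever. Hence
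\begin{equation}\label{eq:MR}
M\le m+R.
\end{equation}

In our constructions, a \emph{tick} is the insertion of an item smaller than all others, followed by a minimum deletion. Its only effect is to trigger matches.

\section{Matches in Type-1 Heaps}\label{sec:upper}

In this section and the next, all heaps are of type 1. Let
\[
B=m+\sum\lg n,
\]
where the sum is over the minimum deletions. The Fibonacci bounds say that the total time is $O(B)$.

The \emph{gap} of a child $u$ is $a(u)-b(u)$. We call $u$ \emph{balanced} if its gap is zero and \emph{low} if its gap is negative. The loser of a match starts out balanced. A child that is not low has greater rank than its unordered child, so
\begin{equation}\label{eq:notlow}
\text{a deletion releases at most $\lg n$ nodes that are not low.}
\end{equation}

Every drop in $a(u)$ or $b(u)$ at a child $u$ is followed by a step at $u$. We call this step \emph{regular} if $u$ was balanced before the drop and \emph{irregular} otherwise. A regular step lowers $r(u)$ by exactly one and leaves $u$ unbalanced. The only other steps follow a cut in which $x$ is replaced by a node of the same rank. These change nothing and number at most $K$, so we ignore them.

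\begin{lemma}\label{lem:steps}
There are at most $2K$ irregular steps and at most $M+2K$ regular steps.
\end{lemma}

\begin{proof}
Give each child $u$ the potential $\gamma(u)=\max\{|a(u)-b(u)|-1,0\}$. Under the rank rule,
\[
\gamma(u)=2r(u)-a(u)-b(u)-1-[u\text{ is balanced}],
\]
where $[\cdot]$ is 1 if the condition holds and 0 otherwise. Matches and releases do not increase the total potential.

Suppose a cut of $x$ is followed by steps at $u_1,\dots,u_s$ that lower their ranks by $\delta_1,\dots,\delta_s$. Let $\delta_0=r(x)-b(x)$, measured before the cut; then $\delta_0\le\gamma(x)+1$. The potential of $u_i$ grows by at most $\delta_{i-1}-2\delta_i+[\text{step $i$ is regular}]$, and that of $x$ disappears. The total change is therefore at most
\[
1-\sum_{i=1}^s\bigl(\delta_i-[\text{step $i$ is regular}]\bigr).
\]
Regular steps contribute zero to this sum. It follows that at most $K$ irregular steps in the whole sequence change a rank. At most one step per key decrease does not change a rank. This proves the first bound. The second holds because a node becomes a balanced child only by losing a match or at an irregular step. \qed
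\end{proof}

The \emph{term} of a match lasts from the match until its loser next becomes a root, if it ever does. We call a match with loser $y$ \emph{typical} if the following hold:
\begin{enumerate}
\item[(i)] The term ends with a release, and $y$ is low just before it.
\item[(ii)] Node $\unord(y)$ is also low just before this release.
\item[(iii)] During the term, neither child of $y$ is cut, and there is no irregular step at $y$ or at either of its children.
\end{enumerate}

\begin{lemma}\label{lem:atypical}
Under every schedule, all but $O(B)$ matches are typical.
\end{lemma}

\begin{proof}
At most $m$ terms do not end with a release, so by (\ref{eq:notlow}) at most $B$ matches violate (i). If (i) holds, then $\unord(y)$ exists and is released together with $y$. By (\ref{eq:notlow}) again, at most $B$ matches satisfy (i) and violate (ii). A cut causes at most one violation of (iii), and an irregular step at most two. By Lemma~\ref{lem:steps}, at most $5K$ matches violate (iii). \qed
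\end{proof}

Following~\cite{HST09}, we call a root \emph{red} if it has an unbalanced ordered child. Condition (ii), which lets us charge a low node to a node below it, also has a counterpart in that paper.

\begin{lemma}\label{lem:typical}
Just before a typical match, the winner is red and the loser is not. At the end of the term the loser has gap $-1$ and becomes a red root.
\end{lemma}

\begin{proof}
Let $y$ be the loser. By (iii), it has the same children $p=\ord(y)$ and $q=\unord(y)$ throughout the term. Before the match, $q$ was the ordered child of the winner.

Since $y$ starts balanced and ends low, there is a step at $y$ during the term. There is only one, since a second would be irregular. This step makes $y$ low, so it is caused by a drop in $r(p)$. Every step at $p$ or $q$ during the term is regular, and so lowers a rank and causes a step at $y$. Hence there is exactly one step at $p$ and none at $q$. Thus $p$ starts balanced and ends unbalanced, and its rank drops by exactly one. The gap of $q$ never changes, so by (ii) $q$ was already low at the match. These facts give all the claims. \qed
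\end{proof}

A root is \emph{fresh} if it was released by the current deletion and has not yet played a match. A match is \emph{mixed} if exactly one of its two roots is fresh.

\begin{theorem}\label{thm:main}
Under every schedule, a type-1 rp-heap does $O(B)$ unmixed matches. Its total time is $O(B+X)$, where $X$ is the number of mixed matches.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:atypical} we need only count typical unmixed matches. In such a match, either the loser is fresh or the winner is not.

Suppose the loser is fresh. By Lemma~\ref{lem:typical} it is not red, so it was not red when released. By the same lemma, the match whose term ended with that release was not typical. This correspondence is one-to-one, so the case occurs $O(B)$ times.

Suppose the winner is not fresh. It is red, and a root that has just won a match is not red. Hence it was a red root when the deletion began, and it ceases to be one now. Consider the number of red roots between operations. A key decrease adds at most two: the cut node and its old root. A deletion adds only released roots that stay unmatched, of which there are at most $\lg n+1$. No other operation adds any. So this case also occurs $O(B)$ times.

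The time bound follows from Lemma~\ref{lem:steps}, since each deletion leaves at most $\lg n+1$ roots unmatched. \qed
\end{proof}

\begin{corollary}\label{cor:rules}
A type-1 rp-heap has the Fibonacci bounds under each of the following schedules:
\begin{enumerate}
\item[(a)] any schedule with $X\le(1-\varepsilon)M+O(B)$ for a fixed $\varepsilon>0$, for which the total time is $O(B/\varepsilon)$;
\item[(b)] the one-pass or multipass bucket method, if it takes the released roots consecutively, in spine order or its reverse;
\item[(c)] in expectation, the one-pass bucket method with the roots in uniformly random order.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (a) follows from $M\le X+O(B)$.

For (b), call a released node typical if the match it last lost is typical. Such a node $y$ has gap $-1$, so $\ell(y)=r(y)=b(y)$ just before the release. Consecutive typical nodes on a spine therefore become roots of equal rank. The bucket method matches all but at most two nodes of a maximal run of them with each other, because winners never return to the same bucket. These matches are unmixed. There is at most one run per deletion plus one per atypical released node, hence $O(B)$ runs in all. By Theorem~\ref{thm:main} there are $O(B)$ typical releases. Every typical match ends in one, so $M=O(B)$.

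For (c), suppose that a deletion has $s\ge2$ roots of some rank, $j$ of them fresh. Each of the $\lfloor s/2\rfloor$ matches among them is mixed with probability
\[
\frac{2j(s-j)}{s(s-1)}\le\frac12+\frac1{2(s-1)}.
\]
Summing over ranks and deletions gives $\mathrm E[X]\le\mathrm E[M]/2+O(B)$, and we conclude as in (a). \qed
\end{proof}

Both restrictions in~\cite{HST09} are covered. Processing the released roots first is a case of (b). Pairing red roots first allows only one match per rank and deletion between a red and a non-red root, so Lemmas~\ref{lem:atypical} and~\ref{lem:typical} give $M=O(B)$ directly.

\section{Arbitrary Matches?}\label{sec:arbitrary}

One would like to drop the term $X$ from Theorem~\ref{thm:main}. We show that this is impossible and determine what an arbitrary schedule costs. In this section $n$ is an upper bound on the size of every heap, and a match takes at least one unit of time.

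\begin{theorem}\label{thm:tradeoff}
Let $\lambda\ge2$ be an integer. Under every schedule, a type-1 rp-heap takes amortized time $O(\lambda\log n)$ per minimum deletion, $O(1+\log n/\log\lambda)$ per key decrease, and $O(1)$ per other operation.

Conversely, suppose that amortized bounds hold for all one-pass schedules, or for all multipass schedules, and charge at most $\lambda\lg n$ to each operation other than key decrease. Then they charge $\Omega(1+\log n/\log\lambda)$ to key decrease.
\end{theorem}

In particular, logarithmic deletion forces logarithmic key decrease, and constant-time insertion and key decrease force deletion to take $n^{\Omega(1)}$ time.

\subsubsection{The upper bound.}
We use a light--heavy argument in the manner of~\cite{SlT}. Let $s(u)$ be the number of descendants of $u$, including $u$, and let $o(u)=s(u)-s(\unord(u))$. Call a child \emph{light} if $o(u)<s(u)/\lambda$. If $u$ is not light, then $s(\unord(u))\le(1-1/\lambda)s(u)$. Hence a spine has at most $1+\lambda\ln n$ nodes that are not light. Together with (\ref{eq:notlow}), this shows that all but $O(\lambda\log n)$ of the nodes released by a deletion are both light and low.

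A node $u$ can become light and low only through the cut of a proper descendant $x$. If $x$ is not in the ordered subtree of $u$, then $o(u)$ and $a(u)$ stay fixed while $s(u)$ and $b(u)$ do not grow, so $u$ becomes neither light nor low. Now list, from the bottom up, the nodes that had $x$ in their ordered subtrees and are light after the cut. The first has more than $\lambda$ descendants, and each later one has more than $\lambda$ times as many as its predecessor. So there are at most $\log_\lambda n$ of them. Thus $R$ is at most $K\log_\lambda n$ plus $O(\lambda\log n)$ per deletion. Inequality (\ref{eq:MR}) and Lemma~\ref{lem:steps} give the first half of the theorem.

\subsubsection{The lower bound.}
We build long chains of matches in which each winner is the next loser. A single cut at the bottom of such a chain makes all its remaining losers low. We arrange the chains so that the heap returns to the same shape after every deletion. We first describe shapes only, choosing the winners and the deleted roots freely, and supply keys afterward. Ranks are determined by shapes, through the rank rule.

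Fix integers $c,k\ge2$ and let $N=ck$. Some nodes are designated as \emph{spares}; they never win a match. We define shapes $T_i$ and $W_i$ as follows.
\begin{itemize}
\item $T_0$ is a single non-spare node, and each of $W_{-c},\dots,W_{-1}$ is a single spare.
\item For $i\ge0$, $W_i$ results from a match in which $T_i$ beats $W_{i-c}$. The path of ordered children from its root ends in a spare, its \emph{tip}. Let $W_i'$ be what remains when the tip is cut.
\item $T_{i+1}=W_i$ if $c$ divides $i+1$, and $T_{i+1}=W_i'$ otherwise.
\end{itemize}

\begin{lemma}\label{lem:shapes}
For $i\ge0$, the shapes $T_i$, $W_{i-c}$, and $W_i'$ have rank $\lfloor i/c\rfloor$, so the matches above are legal. Deleting the root of $T_N$ releases one spare and one copy of each of $T_1,\dots,T_{N-c}$. Finally, $1+\sum_{i=0}^{N-1}|W_i|\le(c+1)^{k+2}$.
\end{lemma}

\begin{proof}
For $i<c$ all three shapes are single nodes. Let $i\ge c$ and $h=\lfloor i/c\rfloor$. By induction and the definitions, $T_i$ and $W_{i-c}$ have rank $h$. Let $v$ be the loser of their match, so that $a(v)=b(v)=h-1$. Cutting the tip turns $v$ and its ordered subtree into $W'_{i-c}$, which has rank $h-1$. Then $a(v)=h-2$ and $b(v)=h-1$, so $r(v)=h-1$ and $W_i'$ has rank $h$.

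It follows that for $i\ge c$, whether or not the tip is cut, $T_{i+1}$ is $T_i$ with a copy of $T_{i-c+1}$ added to the spine of its root. The spine of the root of $T_c$ is one spare. This gives the second claim.

The sizes $|T_i|$ are nondecreasing, and $T_{(h+1)c}$ is $T_{hc}$ with at most $c$ trees added, none larger than $T_{hc}$. Hence $|T_{hc}|\le(c+1)^h$. Since $|W_i|\le2|T_{i+1}|$, the sum in the last claim is at most $2c\sum_{h=1}^k(c+1)^h<2(c+1)^{k+1}$. \qed
\end{proof}

Consider a heap that consists of $c-1$ single spares and the trees
\[
T_{N-c+1},\dots,T_N\quad\text{and}\quad W_0,\dots,W_{N-c-1}.
\]
A \emph{round} acts on it as follows.
\begin{enumerate}
\item Insert a non-spare node, which forms a copy of $T_0$.
\item Delete the root of $T_N$. By Lemma~\ref{lem:shapes} the trees are now $T_i$ and $W_{i-c}$ for $0\le i<N$. Let each $T_i$ beat $W_{i-c}$. Every root plays exactly once, so this is a one-pass schedule. The result is $W_0,\dots,W_{N-1}$, and $W_{N-1}=T_N$.
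\item Cut the tips of $W_{N-c},\dots,W_{N-2}$. This produces $T_{N-c+1},\dots,T_{N-1}$ and $c-1$ single spares.
\end{enumerate}
The heap has regained its shape. The round does $ck$ matches using one insertion, one deletion, and $c-1$ key decreases. The heap never has more than $(c+1)^{k+2}$ items.

Any finite number of rounds can be realized by keys. Give the smallest keys to the nodes that get deleted, in order of deletion. Next come the other non-spares, ordered so that each precedes those on its spine in the final heap. The spares come last. Make every key decrease too small to change this order. A non-spare leaves the spine of a node $u$ only when $u$ is deleted. Hence every node that is ever on the spine of $u$ has a larger key than $u$. So the initial trees are correctly ordered, each match has the intended winner, and each deleted root is the minimum.

The initial heap, with these keys, can be built under any schedule. We construct each shape by induction as the only tree in a heap of its own. For $W_i$, meld heaps containing $T_i$ and $W_{i-c}$ and do a tick, which forces the match. For $W_i'$, build $W_i$ with a temporary tip of large key, decrease that key below all others, and delete the minimum. Finally meld the required trees. The cost of this construction does not depend on the number of rounds.

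For a multipass schedule, omit $W_0,\dots,W_{N-c-1}$ from the initial heap, and form $W_0,W_1,\dots,W_{N-1}$ successively within the deletion. This leaves $W_{N-c},\dots,W_{N-1}$, among which at most $c-1$ further matches occur. Undo these by cutting their losers in reverse order, again without changing the order of the keys, and then cut the tips as before. Such a round does at least $ck$ matches and fewer than $2c$ key decreases.

Now let $\alpha$ be the charge per key decrease. Letting the number of rounds grow, we find in both cases that
\[
2c\alpha+2\lambda\lg n\ge ck\qquad\text{whenever }(c+1)^{k+2}\le n.
\]
Take $c=64\lambda^2$, $z=\lg n/\lg(c+1)$, and $k=\lfloor z\rfloor-2$. If $z<6$, the theorem claims only $\alpha=\Omega(1)$, which is trivial. Otherwise $k\ge z/2$. Since $\lg(c+1)\le\sqrt c$, we get $ck\ge(\sqrt c/2)\lg n=4\lambda\lg n$. Hence $\alpha\ge k/4=\Omega(\log n/\log\lambda)$. This completes the proof of Theorem~\ref{thm:tradeoff}.

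The example also shows that the factor $1/\varepsilon$ in Corollary~\ref{cor:rules}(a) is needed. Fix $k$ and let $c$ be large. Of the $ck$ matches in a one-pass round, between $c-1$ and $c+1$ are unmixed, and the round adds only $O(c)$ to $B$.

\section{Shorter Key Decreases?}\label{sec:short}

We now allow either rank rule and stop each key decrease after at most $d$ steps. We call the result a \emph{$d$-step heap}. The rank rule may fail in such a heap, but $r(u)\ge f(u)$ remains true, because a cut replaces a node by one of no greater rank and $f$ is monotone. In particular, steps only lower ranks, and ranks never increase along a downward path.

\begin{theorem}\label{thm:short}
Let $d\ge0$. The following hold under every schedule.
\begin{enumerate}
\item[(a)] On a $d$-step heap of either type, some sequence of $m$ operations without melds takes $\Omega(m\sqrt{m/(d+1)})$ time.
\item[(b)] A $d$-step heap of either type takes amortized time $O(\sqrt m)$ per minimum deletion, $O(d+1)$ per key decrease, and $O(1)$ per other operation.
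\item[(c)] A $d$-step heap of type 2 takes amortized time $O(\log m+\sqrt{m/(d+1)})$ per minimum deletion and $O(1)$ per other operation.
\end{enumerate}
\end{theorem}

Part (a) refutes the conjecture of~\cite{HST09}: logarithmic time per operation requires $d=\Omega(m/\log^2m)$. Parts (a) and (b) match for every fixed $d$. Parts (a) and (c), with the sorting lower bound, match for every $d$.

\subsubsection{The lower bound.}
As in~\cite{HST09,KTZ,LP}, we build roots of many distinct ranks by reusing small trees, after which every tick is expensive. The new device is a path of nodes of equal rank, which is cheap to build and long enough to absorb a cascade.

A \emph{$j$-kit} is a set of $j$ half trees, of ranks $0,\dots,j-1$. A \emph{$j$-holder} is a half tree of rank $j$ such that the nodes on the spine of its root have $\ell$-values $j-1,\dots,0$, in this order. In a heap whose roots have distinct ranks, a \emph{push} inserts an item smaller than all others and then ticks until the ranks are distinct again. At each moment at most one match is possible, and the new item wins it, so the schedule is irrelevant. If $j$ is the least missing rank, the push turns the $j$-kit into a $j$-holder using at most $j$ ticks.

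Suppose first that $d\ge1$. Say that the heap is in \emph{state $j$} if it consists of a $j$-kit and a $j$-holder. Seven pushes produce state 2. We show how to go from state $j\ge2$ to state $j+1$ in $O(dj)$ operations.

Let the heap consist of a $j$-kit and any half tree of rank $j$, with root $z$. To \emph{wrap} this tree, push a new item $y$. The spine of $y$ then consists of $z$ followed by the roots of the kit. Cut these roots from the top down. Each is the unordered child of $z$ when it is cut, so each cut causes one step, at $z$. At the end $a(z)=j-1$ and $b(z)=-1$. Since $j\ge2$, both rank rules give $r(z)=j-1$. Thus the kit is back intact, and $y$ is a root of rank $j$ whose ordered child is $z$.

Starting from state $j$, wrap $2d+3$ times. The tree of rank $j$ now has a path of ordered children $p_0,p_1,\dots,p_{2d+3}$, where $p_0$ is the root and $p_{2d+3}$ is the root of the original holder. All of $p_1,\dots,p_{2d+3}$ have rank $j-1$. Continue as follows.
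\begin{enumerate}
\item Push once more. The heap becomes a single $(j+1)$-holder, with $p_0$ first on the spine of its root.
\item Cut $p_{d+2}$. The steps reach only $p_{d+1},\dots,p_2$. So $r(p_1)$ is unchanged, and the holder remains a $(j+1)$-holder. The new root $p_{d+2}$ has rank $j$.
\item Cut the $j$ nodes on the spine of $p_{2d+3}$ from the top down; they form a $j$-kit. The steps reach only $p_{2d+3},\dots,p_{d+4}$. So $r(p_{d+3})$ is unchanged, and the root $p_{d+2}$ keeps rank $j$.
\end{enumerate}
The heap is now in state $j+1$.

If $d=0$, wrapping fails, but stored ranks never change and a different construction works. Besides the $j$-kit and the $j$-holder, state $j$ now includes \emph{extra} trees of distinct ranks at least $j+2$. Call a node of an extra tree a \emph{$j$-reserve} if it is an unordered child with $\ell$-value $j$. We require state $j$ to contain two $j$-reserves. Cutting an unordered child changes no $\ell$-value, and the ordered subtree of a node contains only smaller $\ell$-values. Hence cutting one $j$-reserve leaves the other $j$-reserves and all $(j+1)$-reserves in place. Thirty-nine pushes produce state 2, with one extra tree of rank 5.

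In state $j$, do the following. Push an item $y$, which absorbs the kit, the holder, and possibly some extra trees, and regard its tree as extra. Cut the nodes on the spine of the old holder's root, and push again to make them into a new $j$-holder. Then cut the old kit from the spine of $y$. None of these cuts changes the rank of $y$ or harms a reserve of the earlier extra trees. The net effect is to add $2^{j+1}$ to the binary number whose one-bits are the ranks of the extra trees.

In every fourth such addition, $y$ wins matches at ranks $j+1$ and $j+2$, and the loser of the first becomes a $(j+1)$-reserve. Stop when this has happened twice; the extra trees then have rank at least $j+3$. Cut one $j$-reserve, decrease the key of the holder's root below all others, and tick, obtaining a $(j+1)$-holder. Cut the other $j$-reserve to complete a $(j+1)$-kit. This is state $j+1$. Each state needs at most eight additions, so all ranks are $j+O(1)$, and the transition takes $O(j)$ operations.

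For every $d$, then, we reach state $k$ in $O((d+1)k^2)$ operations. We may assume that $m/(d+1)$ is large, since otherwise (a) is trivial. Choose $k=\Theta(\sqrt{m/(d+1)})$ so that at most half of the $m$ operations are used, and spend the rest on ticks. Each tick examines more than $k$ roots and changes nothing. This proves (a).

\subsubsection{The upper bounds.}
Let $D$ be the number of minimum deletions and $C$ the number of steps that change a rank. Let $Q$ be the maximum, over all deletions, of the number of distinct root ranks just after the release.

\begin{lemma}\label{lem:Q}
The total time of a $d$-step heap is $O(m+C+QD)$.
\end{lemma}

\begin{proof}
Call a child $y$ \emph{intact} if neither $a(y)$ nor $b(y)$ has dropped since $y$ last lost a match. Then $\ell(y)=r(y)>b(y)$. So the intact nodes on a spine become roots of distinct ranks, and a deletion releases at most $Q$ of them. A cut or a rank-changing step spoils at most one intact node. Hence $R\le K+C+QD$. There are at most $K+C$ steps, and each deletion leaves at most $Q$ roots unmatched. Now apply (\ref{eq:MR}). \qed
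\end{proof}

The value $\ell(x)$ grows only when $x$ wins a match, and then by one. As long as $x$ has not been deleted, each match it won accounts for a node now on its spine or for a cut from its spine. So the ranks of all the roots sum to at most $m$ at any time, which gives $Q(Q-1)/2\le m$. Since $C\le dK$, Lemma~\ref{lem:Q} proves (b).

For (c), define the \emph{excess} of a child $u$ to be $r(u)-f(u)$.

\begin{lemma}\label{lem:excess}
In a $d$-step heap of type 2, $C\le2K$, and the total excess never exceeds $2K/(d+1)$.
\end{lemma}

\begin{proof}
Give each child $u$ the potential
\[
\psi(u)=r(u)+f(u)-a(u)-b(u)-2.
\]
This is nonnegative, since $2f(u)\ge a(u)+b(u)+2$ in type 2. It is zero for the loser of a match, so matches and releases do not increase the total.

If $a(u)$ or $b(u)$ drops by $\delta$, and as a result $f(u)$ drops by $\nu$, then $\psi(u)$ grows by $\delta-\nu$. When the cause is a step at a child of $u$, that child loses $\delta$ units of potential. When the cause is a cut of $x$, the potential $\psi(x)$ disappears, and $\delta=r(x)-b(x)\le\psi(x)+2$. Cuts and steps directly below a root only lower the total. Therefore all drops in nominal ranks sum to at most $2K$. A rank-changing step resets a positive excess to zero, and an excess grows only when a nominal rank drops. Hence $C\le2K$.

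The total excess can grow only in a key decrease that does steps at $d$ nodes $u_1,\dots,u_d$ and lowers the nominal rank of the next node $u_{d+1}$. Let $e_i$ be the excess of $u_i$ before the operation, and let $\nu_i$ be the drop in $f(u_i)$. For $i\le d$ the step at $u_i$ lowers its rank by $e_i+\nu_i$, so $\nu_{i+1}\le e_i+\nu_i$. The total excess grows by at most $\nu_{d+1}-(e_1+\dots+e_d)$. By the preceding inequalities this is at most $\nu_i$ for every $i\le d+1$, and hence at most $(\nu_1+\dots+\nu_{d+1})/(d+1)$. Summing over the key decreases gives the second claim. \qed
\end{proof}

By induction from the leaves, the rank of a half tree exceeds the rank that the rank rule would give it by at most the total excess of its nodes. Thus a half tree of rank at least $\log_\phi m+s$ has total excess at least $s$. By Lemma~\ref{lem:excess}, for every $s>0$,
\[
Q\le\log_\phi m+s+1+\frac{2m}{(d+1)s}.
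\]
Taking $s=\sqrt{m/(d+1)}$ and applying Lemma~\ref{lem:Q} with $C\le2K$ proves (c), and with it Theorem~\ref{thm:short}.

\section{Remarks}\label{sec:remarks}

Type-1 rp-heaps have the Fibonacci bounds under the standard ways of choosing matches but not under every way, and neither type keeps these bounds if its cascades are cut short. Some questions remain. For type-1 heaps, Theorem~\ref{thm:short} is tight only for fixed $d$; what is the exact dependence on a growing $d$? Our lower bound for $d$-step heaps uses the two rank rules of~\cite{HST09}; does a polynomial lower bound hold for every method that does one cut and changes only nearby ranks? Finally, does Corollary~\ref{cor:rules}(c) extend to the multipass bucket method?

\end{document}
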